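\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Does proton decay stay rotated away?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Flipped $SU(5)$ admits fermion mixings for which the gauge $d=6$
operators for nucleon decay vanish at tree level. We show that, with
three families and Standard Model running, no choice of mixings
achieves this at one loop. An amplitude for $p\to\pi^+\bar\nu$
proportional to $y_ty_bV_{td}V_{ub}^*$ is left over, and no rotation
can cancel it. This gives a flavor-independent upper bound on the
nucleon lifetime, about $2\times10^{50}$ years for a gauge boson mass
$M=10^{16}$\,GeV, and the limit $M/g_5\gtrsim6\times10^{11}$\,GeV. We
also show that one vector-like pair of fermions suffices to remove
the operators at this order.
\end{abstract}
\maketitle

Matter unification makes the nucleon
unstable~\cite{PatiSalam,Georgi}. Among the contributions to its
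decay, the exchange of superheavy gauge bosons depends least on the
details of a model. It does depend on how the fermion mass
eigenstates are placed in the unified multiplets~\cite{DeRujula}, and
most of the angles that describe this cannot be measured at low
energy. A bound that is meant to hold for a whole unified theory must
therefore hold for all values of these angles.

In conventional $SU(5)$ such a bound exists. Unitarity and
$V_{ub}\neq0$ keep the decay amplitudes from vanishing
together~\cite{Jarlskog,Mohapatra,Nandi}, and this limits the proton
lifetime from above~\cite{HowLong}. Dor\v{s}ner and Fileviez
P\'erez~\cite{DF} found that flipped
$SU(5)$~\cite{DeRujula,Barr82,Derendinger} is an exception: two
conditions on the mixing matrices remove all gauge $d=6$ operators
for nucleon decay. Later analyses have confirmed this at tree
level~\cite{Review,Kolesova}, and to our knowledge no
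flavor-independent bound is known for the three-family theory.
Barr~\cite{Barr13} obtained the suppression without tuning by adding
three vector-like pairs of fermions, and Barr and
Calmet~\cite{BarrCalmet} made the proton exactly stable with further
fields. Reference~\cite{Barr13} also remarks, without a calculation,
that loops can turn heavy flavors into light ones.

That operators with heavy quarks feed into nucleon decay is well
known~\cite{Hou,Beneke,Gisbert}. The work closest to ours is that of
Gisbert, Rodr\'{\i}guez-S\'anchez and Vale Silva~\cite{Gisbert}, who
use the anomalous dimensions of Ref.~\cite{Alonso} to constrain
top-quark operators one at a time. They stress that this does not
exclude cancellations against other operators. In a theory with free
mixing angles such cancellations are the central issue, since a
texture that is spoiled by a loop might be repaired by a slightly
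different texture.

In this work we show that it cannot be repaired. The neutrino that
shares a multiplet with the right-handed top quark is orthogonal to
the one emitted at tree level, and the conditions that suppress the
tree-level decays fix the amplitude for emitting it. We compute this
amplitude for arbitrary mixing matrices and obtain a finite upper
bound on the nucleon lifetime. We then show that a single vector-like
pair allows the operators to be rotated away at this order as well.

Let us first recall the tree-level situation. A family of flipped
$SU(5)$ consists of ${\bf 10}=(q,d^C,N^C)$,
$\overline{\bf 5}=(\ell,u^C)$ and ${\bf 1}=e^C$. We take the singlets
$N^C$ to be superheavy. The two operators that we need are
\begin{subequations}
\begin{eqnarray}
Q^{duq\ell}_{prst}&=&\epsilon_{\alpha\beta\gamma}\,\epsilon_{ij}\,
(d_p^{\alpha}Cu_r^{\beta})(q_s^{i\gamma}C\ell_t^{j}),\\
Q^{qqq\ell}_{prst}&=&\epsilon_{\alpha\beta\gamma}\,\epsilon_{il}\,
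\epsilon_{jk}\,(q_p^{i\alpha}Cq_r^{j\beta})(q_s^{k\gamma}C\ell_t^{l}),
\end{eqnarray}
\end{subequations}
where $d$ and $u$ are right-handed and $p,r,s,t$ are family indices.
We fix the basis at $\mu=m_t$. There $Y_u$ and $Y_e$ are diagonal,
$q_p=(u_{Lp},\sum_jV_{pj}d_{Lj})$ with $V$ the CKM matrix, and
$(Y_d)_{vp}=y_vV^*_{pv}$ with $y_v=y_d,y_s,y_b$. Exchange of the
gauge bosons $(X',Y')$, of mass $M$, gives
\begin{equation}
\label{bc}
C^{duq\ell}_{prst}(M)=\kappa\,\hat W_{ps}Z_{rt},\qquad
C^{qqq\ell}_{prst}(M)=0,\qquad \kappa=\frac{g_5^2}{M^2}.
\end{equation}
The unitary matrix $\hat W$ pairs $d^C$ with $q$ in the ${\bf 10}$'s,
and the unitary matrix $Z$ pairs $u^C$ with $\ell$ in the
$\overline{\bf 5}$'s. We leave both arbitrary. In the notation of
Ref.~\cite{DF}, $W\equiv\hat WV$ is $D_C^\dagger D$ and $Z$ is
$U_C^\dagger E$.

The operators with a right-handed up quark have coefficients
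$-\kappa W_{pj}Z_{1t}$ for $(d_{Rp}u_R)(d_{Lj}\nu_t)$ and
$\kappa\hat W_{p1}Z_{1t}$ for $(d_{Rp}u_R)(u_Le_t)$. Those that
mediate nucleon decay vanish if
\begin{equation}
\label{DFcond}
W_{11}=W_{12}=W_{21}=0,\qquad Z_{11}=Z_{12}=0 .
\end{equation}
These are the conditions of Ref.~\cite{DF}. Notice that they force
$|W_{31}|=1$, so that the operator $(b_Rt_R)(d_L\nu)$ is present with
full strength. Higgs exchange between $b_R$ and $t_R$ converts it into
$(u_Ld_L)(d_L\nu)$.

We now state our main result. We assume that the Standard Model is
the effective theory between $m_t$ and $M\le10^{17}$\,GeV and that
Eq.~\eqref{bc} is the only source of baryon number violation. We sum
the leading logarithms to all orders in the gauge couplings and $y_t$,
and work to first order in $Y_d$. We set $y_u=y_c=0$ and $Y_e=0$ in
the running, and return to these approximations below. Let $\nu_r$ be
the neutrino in $\sum_tZ_{rt}\ell_t$, so that $\nu_3$ is the partner
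of $t_R$. Define
\begin{subequations}
\begin{eqnarray}
\Gamma_\nu&=&\Gamma(p\to\pi^+\bar\nu)+\Gamma(p\to K^+\bar\nu)
+\Gamma(n\to K^0\bar\nu),\\
\label{Gstar}
\Gamma_*&=&P_\pi\,h_L^2A^2\,\kappa^2\,
\big(I_1\,y_t\,y_b\,|V_{td}V_{ub}|\big)^2 .
\end{eqnarray}
\end{subequations}
Here $P_m=m_p(1-m_m^2/m_p^2)^2/32\pi$ for a meson $m$,
$h_L=\langle\pi^+|(ud)_Ld_L|p\rangle$ is the usual form factor, and
$A\simeq1.3$ is the QCD running from $m_t$ to 2\,GeV. Couplings
without an argument in $\Gamma_*$ are taken at $m_t$. The positive
number $I_1$ is given in Eq.~\eqref{Ik} and depends only on $M$ and on
measured couplings.

\begin{quote}
\textit{For every pair of unitary matrices $\hat W$ and $Z$, at least
one of the following holds:}
\begin{subequations}
\label{main}
\begin{eqnarray}
\label{alt1}
\Gamma_\nu&>&10^6\,\Gamma_*,\\
\label{alt2}
\Gamma(p\to\pi^+\bar\nu_3)&=&(1+\theta)^2\,\Gamma_*,\qquad|\theta|<0.07 .
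\end{eqnarray}
\end{subequations}
\textit{In particular $\Gamma_\nu>0.86\,\Gamma_*$ for any flavor
structure.}
\end{quote}

To derive this we first solve the renormalization group equations for
general $\hat W$. For $Y_e=0$ we may use the $\nu_r$ as the lepton
basis, which sets $Z=1$. The three neutrinos are then distinct final
states and their rates add. With $x=\ln(\mu/m_t)$ and
$\dot C=16\pi^2\,dC/dx$, the one-loop equations of Ref.~\cite{Alonso}
reduce in our approximation to
\begin{subequations}
\begin{eqnarray}
\label{rge1}
\dot C^{duq\ell}_{prst}&=&\Big[-4g_3^2-\tfrac92g_2^2-\tfrac{11}{6}g_Y^2
+y_t^2\big(\delta_{r3}+\tfrac12\delta_{s3}-\delta_{r3}\delta_{s3}\big)\Big]
C^{duq\ell}_{prst},\\
\label{rge2}
\dot C^{qqq\ell}_{prst}&=&\Big[-4g_3^2-3g_2^2-\tfrac13g_Y^2
+\tfrac12y_t^2\,n_{prs}\Big]C^{qqq\ell}_{prst}
-4g_2^2\big(C^{qqq\ell}_{rpst}+C^{qqq\ell}_{srpt}+C^{qqq\ell}_{psrt}\big)
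\nonumber\\
&&+\,2y_t\sum_vC^{duq\ell}_{v3st}
\big[(Y_d)_{vp}\,\delta_{r3}+(Y_d)_{vr}\,\delta_{p3}\big],
\end{eqnarray}
\end{subequations}
where $n_{prs}=\delta_{p3}+\delta_{r3}+\delta_{s3}$. The feedback of
$Q^{qqq\ell}$ on $Q^{duq\ell}$ is of second order in $Y_d$.

For any combination $F$ of running couplings let
$E[F]=\exp(\int_0^xF\,dx'/16\pi^2)$, and put
\begin{equation}
\chi=E[y_t^2],\qquad
\eta=E\big[4g_3^2+\tfrac92g_2^2+\tfrac{11}6g_Y^2\big],\qquad
\rho=E[12g_2^2].
\end{equation}
A bar denotes the value at $x=L\equiv\ln(M/m_t)$. The running Yukawa
couplings and the solution of Eq.~\eqref{rge1} are
\begin{subequations}
\label{sol}
\begin{eqnarray}
y_t(x)&=&y_t\,\chi^{9/2}\,
E\big[-8g_3^2-\tfrac94g_2^2-\tfrac{17}{12}g_Y^2\big],\\
(Y_d)_{vp}(x)&=&y_vV^*_{pv}\,\chi^{3-\frac32\delta_{p3}}\,
E\big[-8g_3^2-\tfrac94g_2^2-\tfrac5{12}g_Y^2\big],\\
\label{solC}
C^{duq\ell}_{prst}(x)&=&\kappa\,\hat W_{ps}\,\delta_{rt}\,
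\frac{\bar\eta}{\eta}\,
\Big(\frac{\chi}{\bar\chi}\Big)^{\delta_{r3}+\frac12\delta_{s3}
-\delta_{r3}\delta_{s3}} .
\end{eqnarray}
\end{subequations}
Because of the factor $\delta_{rt}$, the operators with $u_R$ emit
only $\nu_1$, while the source in Eq.~\eqref{rge2} emits only $\nu_3$.
The two cannot interfere, whatever the mixing angles are.

Consider first $\nu_1$. By Eq.~\eqref{solC}, the coefficient of
$(d_{Rp}u_R)(d_{Lj}\nu_1)$ at $m_t$ is $-\kappa\bar\eta\,w_{pj}$, with
\begin{equation}
\label{w}
w_{pj}=W_{pj}-\big(1-\bar\chi^{-1/2}\big)\hat W_{p3}V_{3j}.
\end{equation}
The corresponding rates are
\begin{subequations}
\label{tree}
\begin{eqnarray}
\Gamma(p\to\pi^+\bar\nu_1)&=&P_\pi(A\kappa\bar\eta)^2\,|h_Rw_{11}|^2,\\
\Gamma(p\to K^+\bar\nu_1)&=&P_K(A\kappa\bar\eta)^2\,|h_1w_{12}+h_2w_{21}|^2,\\
\Gamma(n\to K^0\bar\nu_1)&=&P_K(A\kappa\bar\eta)^2\,|h_1w_{12}-h_3w_{21}|^2,
\end{eqnarray}
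\end{subequations}
where we used isospin for the neutron. The central lattice
values~\cite{Yoo}, in GeV$^2$, are $h_L=0.151$ and
\begin{align}
h_R&=\langle\pi^+|(ud)_Rd_L|p\rangle=-0.159,&
h_1&=\langle K^+|(ud)_Rs_L|p\rangle=-0.109,\nonumber\\
h_2&=\langle K^+|(us)_Rd_L|p\rangle=-0.040,&
h_3&=\langle K^+|(ds)_Ru_L|p\rangle=-0.044 .
\end{align}
The two kaon amplitudes are independent. Their squares add up to at
least $[2h_1^2-\Delta]|w_{12}|^2+[h_2^2+h_3^2-\Delta]|w_{21}|^2$, with
$\Delta=|h_1(h_2-h_3)|$. Hence
\begin{equation}
\label{treebound}
\Gamma_\nu\ge P_K(A\kappa\bar\eta)^2\,(0.003\,\mathrm{GeV}^4)\,
\big(|w_{11}|^2+|w_{12}|^2+|w_{21}|^2\big).
\end{equation}

Now consider $\nu_3$. The sum of three transpositions in
Eq.~\eqref{rge2} equals $3$, $0$ and $-3$ on tensors that are
symmetric, of mixed symmetry, and antisymmetric in $p,r,s$. It commutes
with $n_{prs}$. The source is symmetric in $p,r$ and so has no totally
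antisymmetric part. A contribution generated at the scale $x$
therefore reaches $m_t$ multiplied by
\begin{equation}
\chi^{-n_{prs}/2}\,E\big[4g_3^2+3g_2^2+\tfrac13g_Y^2\big]\,
\big[1+(\rho-1)\mathcal{S}\big],
\end{equation}
where $\mathcal{S}$ is the total symmetrizer. Inserting
Eqs.~\eqref{sol} in the source, we obtain
\begin{equation}
\label{Cqqql}
C^{qqq\ell}_{prs3}(m_t)=-\frac{\kappa\,y_t\,\bar\eta}{8\pi^2\bar\chi}
\int_0^Ldx\,K\,\big[1+(\rho-1)\mathcal{S}\big]
\big(T_{ps}\delta_{r3}+T_{rs}\delta_{p3}\big),
\end{equation}
with
\begin{subequations}
\begin{eqnarray}
K&=&\chi^8\,E\big[-16g_3^2-6g_2^2-\tfrac{10}3g_Y^2\big],\\
T_{ps}&=&R_{ps}\,\chi^{-2\delta_{p3}}
\big(\bar\chi^{1/2}/\chi\big)^{\delta_{s3}},\qquad
R_{ps}=\sum_vy_vV^*_{pv}\hat W_{vs}.
\end{eqnarray}
\end{subequations}

The neutrino part of $Q^{qqq\ell}_{prst}$ is
$(u_rd'_p)(d'_s\nu_t)+(d'_pd'_r)(u_s\nu_t)$, where
$d'_p=\sum_jV_{pj}d_{Lj}$ and color is contracted with $\epsilon$. The
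second term vanishes when both down-type quarks are $d$. The
coefficient of $(u_Ld_L)(d_L\nu_3)$ is thus
$c=\sum_{p,s}C^{qqq\ell}_{p1s3}V_{p1}V_{s1}$. Under this contraction
the last bracket in Eq.~\eqref{Cqqql} gives $V_{td}T_1$, and its
symmetrization gives $\frac23V_{td}(T_1+T_2)$, where
\begin{subequations}
\begin{eqnarray}
T_1&\equiv&\sum_sT_{1s}V_{s1}=\sum_vy_vV^*_{1v}W_{v1}
+\big(\bar\chi^{1/2}/\chi-1\big)V_{td}R_{13},\\
T_2&\equiv&\sum_pT_{p1}V_{p1}=y_d\hat W_{11}
+\big(\chi^{-2}-1\big)V_{td}R_{31}.
\end{eqnarray}
\end{subequations}
In the second line we used the unitarity of $V$. With
$f=\frac23(\rho-1)$ we arrive at
\begin{eqnarray}
\label{c}
c&=&-\kappa\,y_tV_{td}\Big[I_1\big(y_bV_{ub}^*W_{31}
+y_sV_{us}^*W_{21}+y_dV_{ud}^*W_{11}\big)\nonumber\\
&&\qquad\qquad+\,I_2\,y_d\hat W_{11}
+V_{td}\big(I_3R_{13}+I_4R_{31}\big)\Big],
\end{eqnarray}
\begin{equation}
\label{Ik}
(I_1,I_2,I_3,I_4)=\frac{\bar\eta}{8\pi^2\bar\chi}\int_0^Ldx\,K\,
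\Big(1+f,\;\;f,\;\;(1+f)\big(\bar\chi^{1/2}/\chi-1\big),\;\;
f\big(\chi^{-2}-1\big)\Big).
\end{equation}
Equation~\eqref{c} holds for every $\hat W$, and
$\Gamma(p\to\pi^+\bar\nu_3)=P_\pi h_L^2A^2|c|^2$.

The integrands are known explicitly. With
$(b_Y,b_2,b_3)=(\frac{41}6,-\frac{19}6,-7)$,
\begin{subequations}
\begin{eqnarray}
E[g_i^2]&=&\big(1-b_i\,g_i^2(m_t)\,x/8\pi^2\big)^{-1/(2b_i)},\\
\chi^{-9}&=&1-\frac{9y_t^2(m_t)}{16\pi^2}\int_0^xdx'\,
E\big[-16g_3^2-\tfrac92g_2^2-\tfrac{17}6g_Y^2\big].
\end{eqnarray}
\end{subequations}
At $m_t=173$\,GeV we take $g_Y=0.358$, $g_2=0.648$, $g_3=1.167$ and
$y_t=0.937$~\cite{Buttazzo}. From the quark masses and mixings
of Ref.~\cite{PDG} we take $y_b=0.0156$, $y_s/y_b=0.0186$,
$y_d/y_b=9.3\times10^{-4}$, $|V_{us}|=0.225$, $|V_{ts}|=0.0411$,
$|V_{td}|=8.58\times10^{-3}$ and $|V_{ub}|=3.73\times10^{-3}$. This
gives
\begin{equation}
\begin{array}{c|cccccccccc}
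x&0&4&8&12&16&20&24&28&32&36\\ \hline
\chi&1&1.019&1.033&1.045&1.055&1.063&1.070&1.077&1.082&1.087\\
K&1&0.688&0.520&0.414&0.340&0.286&0.244&0.211&0.185&0.162\\
f&0&0.088&0.180&0.278&0.381&0.488&0.601&0.719&0.841&0.969
\end{array}
\end{equation}
and Simpson's rule on this grid yields
\begin{equation}
\begin{array}{c|cccc}
M/\mathrm{GeV}&10^{12}&10^{14}&10^{16}&10^{17}\\ \hline
\bar\eta&1.90&2.07&2.25&2.34\\
I_1&0.30&0.37&0.44&0.48
\end{array}
\end{equation}
The ratios $I_2/I_1$ and $|I_4|/I_1$ are averages of increasing
functions of $x$, so they are largest at $M=10^{17}$\,GeV. The same is
true of $\bar\chi$ and $I_1/\bar\eta$. For all $M$ in our range we
then have
\begin{equation}
\label{ratios}
\bar\chi<1.09,\quad\frac{I_2}{I_1}<0.24,\quad
\frac{|I_3|}{I_1}<0.045,\quad\frac{|I_4|}{I_1}<0.026,\quad
\frac{\bar\eta}{I_1}>4.8 .
\end{equation}

We can now prove Eqs.~\eqref{main}. Suppose that one of $|w_{11}|$,
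$|w_{12}|$, $|w_{21}|$ is at least $10^{-3}$. Since $P_K/P_\pi=0.54$
and $y_ty_b|V_{td}V_{ub}|=4.7\times10^{-7}$, Eq.~\eqref{treebound}
gives
\begin{equation}
\frac{\Gamma_\nu}{\Gamma_*}\ge0.54\times\frac{0.003}{0.151^2}
\left(\frac{4.8\times10^{-3}}{4.7\times10^{-7}}\right)^2>10^6,
\end{equation}
which is Eq.~\eqref{alt1}.

Suppose instead that all three are below $10^{-3}$. By Eq.~\eqref{w},
$|W_{11}|$ and $|W_{21}|$ are then below $1.4\times10^{-3}$, and
$|W_{12}|<2.8\times10^{-3}$. Unitarity gives
$|W_{31}|>1-2\times10^{-6}$, and $\hat W=WV^\dagger$ gives
$|\hat W_{11}|<6\times10^{-3}$. By the Cauchy--Schwarz inequality,
$|R_{31}|\le y_b$ and
$|R_{13}|\le(\sum_vy_v^2|V_{1v}|^2)^{1/2}<0.006\,y_b$. Now divide the
bracket in Eq.~\eqref{c} by $I_1y_b|V_{ub}|$ and use
Eq.~\eqref{ratios}. The first term has modulus $|W_{31}|$. The terms
with $W_{21}$ and $W_{11}$ together contribute less than $0.002$.
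Those with $I_2$, $I_3$ and $I_4$ contribute less than $0.001$,
$0.001$ and $0.060$. Therefore
\begin{equation}
|c|=(1+\theta)\,\kappa\,I_1\,y_t\,y_b\,|V_{td}V_{ub}|,\qquad|\theta|<0.07,
\end{equation}
which is Eq.~\eqref{alt2}. This completes the derivation.

Notice that the second alternative does occur. The matrix $w$ is
$\hat W$ times a fixed invertible matrix, so the Gram--Schmidt
procedure gives a unitary $\hat W$ with $w_{11}=w_{12}=w_{21}=0$. This
is the radiatively corrected form of Eq.~\eqref{DFcond}. At that point
Eq.~\eqref{alt2} is the whole width for $p\to\pi^+\bar\nu$, and it
contains no unknown angle or phase apart from the small effect in
$\theta$. We have bounded a sum of proton and neutron rates because
the two terms in $\Gamma(p\to K^+\bar\nu_1)$ can cancel each other. The
neutron then decays at tree level.

What does this imply for the lifetime? In the case \eqref{alt2} the
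proton width exceeds $0.86\,\Gamma_*$. In the case \eqref{alt1} the
width of one of the two nucleons is far larger. With
$\alpha_5=g_5^2/4\pi$, the shorter of the proton and neutron lifetimes
against baryon number violation therefore obeys
\begin{equation}
\label{tau}
\tau_N\lesssim2\times10^{50}\ \mathrm{yr}\,
\left(\frac{M}{10^{16}\,\mathrm{GeV}}\right)^4
\left(\frac{1/45}{\alpha_5}\right)^2
\left(\frac{0.44}{I_1}\right)^2
\left(\frac{0.151\,\mathrm{GeV}^2}{h_L}\right)^2 .
\end{equation}
This is far beyond experiment for a conventional unification scale,
but it limits how low that scale can be. Isospin gives
$\Gamma(n\to\pi^0\bar\nu)=\frac12\Gamma(p\to\pi^+\bar\nu)$, and
Super-Kamiokande finds
$\tau(n\to\pi^0\bar\nu)>1.4\times10^{33}$\,yr~\cite{SK}. In the case
\eqref{alt2} this requires $A|c|<3.8\times10^{-31}$\,GeV$^{-2}$. With
$I_1\simeq0.28$ at the resulting scale,
\begin{equation}
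\label{Mbound}
M/g_5\gtrsim6\times10^{11}\ \mathrm{GeV}.
\end{equation}
The case \eqref{alt1} gives a much stronger limit, since the partial
lifetimes of all three modes in $\Gamma_\nu$ are known to exceed
$10^{31}$\,yr~\cite{PDG}. The lattice error on $h_L$, about 20\%,
moves Eq.~\eqref{Mbound} by 10\%.

Let us estimate what we have neglected. Since $c$ is only of order
$10^{-7}\kappa$, we must check that no omitted term has a more
favorable flavor factor. Higher orders in the gauge couplings and
$y_t$, including the electroweak matching, respect the
$U(2)\times U(1)$ symmetry of the quark doublets. At first order in
$Y_d$ the line that starts as $t_R$ must still end as $d_L$, and the
other two lines allow only the four contractions of $R_{ps}$ that
appear in Eq.~\eqref{c}. Such corrections therefore change only the
$I_k$. Moving the matching scale by a factor $e$ changes $I_1$ by less
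than 10\%, which we take as their size. Extra multiplets without Yukawa
couplings to the light fermions, such as those needed to unify $g_2$
and $g_3$ at a low scale, also change only the running factors.

The charm Yukawa coupling produces an amplitude for $\nu_2$, which can
only add to the rate. The up Yukawa coupling corrects the $\nu_3$
amplitude at relative order $y_u/y_b$. Terms of second order in $Y_d$
shift $w$ by about $10^{-5}$, well below the threshold of $10^{-3}$
used above. Integrating out the top quark also gives operators with a
derivative. For $\Delta S=0$ they are proportional to
$V_{td}\hat W_{11}$, and their relative size in the case \eqref{alt2}
is $m_p|\hat W_{11}|/(m_b|V_{ub}|L)$, a few percent. For $\Delta S=1$
they are not small, which is why we did not use the kaon modes of
$\nu_3$.

The $\tau$ Yukawa coupling acts only on amplitudes of $\tau$ flavor,
so it affects $\nu_3$ only through $Z_{33}$. When the three entries of
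$w$ are small, $|\hat W_{21}|\simeq|V_{us}|$. The tree-level decays
$p\to K^0e^+$ and $p\to K^0\mu^+$ then exceed $\Gamma_*$ by about four
orders of magnitude unless $|Z_{11}|^2+|Z_{12}|^2<10^{-8}$. In the
latter case unitarity gives $|Z_{33}|<10^{-4}$, and $c$ changes at most
at the percent level. Equation~\eqref{tau} holds either way.

If the singlets $N^C$ have a common mass below $M$, the gauge operator
$(qq)(dN)$ also mixes into $Q^{qqq\ell}$~\cite{Alonso}. Its source is
that of Eq.~\eqref{rge2}, with $R_{ps}$ transposed and $Y_u$ replaced
by the Dirac neutrino coupling $Y_N$. Transposition exchanges $T_1$
and $T_2$, so $y_bV_{ub}^*$ enters with the weight $f$ instead of
$1+f$. For the renormalizable relation $Y_N=Y_u^T$ this changes $c$ by
at most about $I_2/I_1$, less than a quarter, and cannot cancel it.

Like the bound of Ref.~\cite{HowLong}, ours refers to the gauge
contribution. Colored scalars, or heavy fermions with couplings
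unrelated to the measured ones, are independent sources that could be
tuned against it. Low-energy supersymmetry changes the running, and we
have not treated it.

Let us finally ask how much extra matter is needed to rotate the
operators away at one loop. Following Barr~\cite{Barr13}, we use
vector-like fermions ${\bf 5}_{-2}=(D,\ell')$ and
$\overline{\bf 5}_{2}=(D^C,\overline{\ell'})$, but we add only one pair
instead of three. Let ${\bf 10}_1$ be the multiplet that contains
$q_1$, and $\overline{\bf 5}_1$ the one that contains the
right-handed up quark. We take the superheavy masses to come from
\begin{equation}
\lambda\,{\bf 10}_1\,{\bf 5}_{-2}\,\langle{\bf 10}_H\rangle
+\lambda'\,\overline{\bf 5}_1\,\overline{\bf 5}_{2}\,
\langle{\bf 10}_H\rangle ,
\end{equation}
with no bare mass for the pair. The $d^C$ in ${\bf 10}_1$ and the
$\ell$ in $\overline{\bf 5}_1$ become superheavy. Their places among
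the light fields are taken by $D^C$ and $\ell'$, whose $(X',Y')$
partners are all heavy. In the bases $(D^C,d_2^C,d_3^C)$ and
$(\ell',\ell_2,\ell_3)$, Eq.~\eqref{bc} holds with
$\hat W=Z=\mathrm{diag}(0,1,1)$.

As in Ref.~\cite{DF}, we regard the Yukawa matrices of the light
fields as free. We choose
\begin{equation}
Y_d=U\,\mathrm{diag}(y_d,y_s,y_b)\,V^\dagger=
\begin{pmatrix}*&*&*\\0&*&*\\0&*&*\end{pmatrix},
\end{equation}
where the unitary matrix $U$ rotates the vector
$(y_dV_{ud}^*,y_sV_{us}^*,y_bV_{ub}^*)$ onto the first axis. Such a $U$
exists for any masses and any CKM matrix. We then have
\begin{equation}
\label{newcond}
Z_{1t}=0,\qquad\hat W_{p1}=0,\qquad\sum_v(Y_d)_{v1}\hat W_{vs}=0 .
\end{equation}

\begin{quote}
\textit{Under the conditions \eqref{newcond}, Eq.~\eqref{bc} generates
no four-fermion operator for nucleon decay through first order in
$Y_d$, to all orders in the gauge couplings, $Y_u$ and $Y_e$.}
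\end{quote}

To see this, note that by charge conservation such an operator must
contain an up quark. In any diagram three quark lines run from the
vertex \eqref{bc} to the external quarks, and closed fermion loops give
only traces. Gauge and $Y_u$ vertices do not change the family index in
our basis. By the first two conditions, no line starts as $u_R$ or
$q_1$. A line that starts as $c_R$, $t_R$, $q_2$ or $q_3$ can reach
$q_1$ or $u_R$ only through a right-handed down quark, which takes two
insertions of $Y_d$. The line that starts as a right-handed down quark
can reach $q_1$ with one insertion, but this carries the factor
$\sum_v(Y_d)_{v1}\hat W_{vs}=0$. Hence no line ends on an up quark.

By Eqs.~\eqref{main} the same cannot be achieved with no extra
fermions, so one pair is the minimum. This does not make the proton
absolutely stable. Higher orders in $Y_d$ remain, as do operators of
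higher dimension from virtual charm quarks, and scalar exchange must be
suppressed separately. Removing the gauge operator altogether requires
$\hat W=0$ or $Z=0$. Each pair lowers the rank of these matrices by at
most one, so this takes three pairs, as in
Refs.~\cite{Barr13,BarrCalmet}.

In summary, we have determined how far gauge-mediated nucleon decay can
be rotated away in non-supersymmetric flipped $SU(5)$. With three
families the cancellation of Ref.~\cite{DF} holds at tree level and
fails at one loop for every choice of the mixing matrices. The
remaining amplitude for $p\to\pi^+\bar\nu$ is fixed by measured
couplings, and it leads to the flavor-independent bounds \eqref{tau}
and \eqref{Mbound}. One vector-like pair of fermions is necessary and
sufficient to remove the $d=6$ operators at this order.

\end{document}
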